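\documentclass[conference,10pt]{IEEEtran}
\usepackage{cite,url,amssymb,amsthm,algorithm}
\usepackage[cmex10]{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\whcS}{\widehat{\mathcal{S}}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\MAR}{\mathsf{MAR}}
\newcommand{\CN}{\mathsf{CN}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Model Selection: A Two-Coordinate Averaging Proof of the One-Step Thresholding Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bajwa, Calderbank, and Jafarpour showed that one-step thresholding (OST) finds the support of a randomly placed sparse vector when the design matrix has small worst-case and average coherence. This paper gives a short, self-contained proof of their theorem. The dependence caused by the random placement is handled by one observation: the relevant moment generating function, multiplied by a Gaussian factor, increases when two unequal coefficients are replaced by their mean. Its maximum is therefore attained at a constant vector, for which the placement makes no difference. The proof uses no martingale, conditional distribution, or differential inequality, and it quotes no concentration theorem. With the original threshold and number of measurements, it lowers the bound on the failure probability for an $N\times\cC$ design matrix from $9\cC^{-1}$ to $4\cC^{-3}$.
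\end{abstract}

\section{Introduction}
A high-dimensional vector with few nonzero entries can often be identified from far fewer measurements than it has coordinates. In the standard formulation, one observes $f=\Phi\alpha+\eta$, where $\Phi$ is an $N\times\cC$ \emph{design matrix}, $\alpha\in\C^\cC$ has $k$ nonzero entries, and $\eta$ is noise. \emph{Model selection} is the task of locating those entries. Perhaps the cheapest method is \emph{one-step thresholding} (OST, Algorithm~\ref{alg:ost}), which keeps the columns of $\Phi$ that correlate strongly with $f$.

Early guarantees drew on independence in the design or in the data. For example, the analysis of thresholding in \cite{frg} takes $\Phi$ to be Gaussian, while those of thresholding in \cite{sv} and of the lasso in \cite{cp} give the nonzero entries independent signs. Bajwa, Calderbank, and Jafarpour \cite[Theorem~1]{bcj} allow a deterministic design and arbitrary nonzero values, so that only the locations are random. The cost is that each correlation becomes a weighted sum of terms sampled \emph{without} replacement. Their proof passes through a two-part statistical orthogonality condition. It establishes each part by conditioning on an index, building a Doob martingale, bounding the increments, and applying Azuma's inequality. The journal version \cite{gabor} improves the constants within the same framework.

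Such sums have also been studied in their own right. Gan, Do, and Tran \cite{gdt} obtained a Hoeffding-type bound by Stein's method of exchangeable pairs (we rely on the account in \cite[Section~4.2]{barber}). Substituting that bound for the martingale estimates is the shortest route to the theorem that we know how to assemble from the literature. Written out in full, the method needs a regression identity for the pair, a conditional variance estimate, and Chatterjee's concentration theorem \cite{chatterjee}, whose proof derives and integrates a differential inequality. Barber \cite{barber} obtains a better constant from a supermartingale and a pseudoinverse identity averaged over permutations. Most recently, Lee and Kim \cite{lk} improve the constant again. They use second-order optimality conditions to show that the worst weight vector on a sphere takes at most two values, and they treat that case with a martingale.

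\subsection{Our Contributions}
Let the columns $\varphi_1,\dots,\varphi_\cC$ of $\Phi$ have unit $\ell_2$-norm. The two parameters used in \cite{bcj} are
\begin{itemize}
\item \textbf{Worst-Case Coherence}: $\mu\doteq\max\limits_{i\neq j}|\varphi_i^\tH\varphi_j|$;
\item \textbf{Average Coherence}: $\nu\doteq\frac{1}{\cC-1}\max\limits_i\Big|\sum\limits_{j\neq i}\varphi_i^\tH\varphi_j\Big|$.
\end{itemize}
We prove \cite[Theorem~1]{bcj} from first principles, with two simplifications.

The main one is the proof of the concentration estimate, Lemma~\ref{lem:avg}. The estimate is not new: for real data it yields exactly the tail bound of \cite{gdt}, and \cite{barber,lk} are sharper. Our proof, however, needs only one transposition and the inequality $\cosh x<e^{x^2/2}$ for $x\neq0$. Like \cite{lk}, we examine an extremal weight vector. We penalize its norm instead of fixing it, and this forces the extremal vector to be constant, so that nothing remains to be estimated.

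The second is to work with the rows of $\Phi^\tH\Phi-I$, zero diagonal included. A single tail bound then covers the indices inside the support, the indices outside it, and the noise.

Both devices in Lemma~\ref{lem:avg} are old. Averaging two coordinates of a maximizer goes back to Maclaurin's proof of the arithmetic--geometric mean inequality \cite[Section~2.6]{hlp}, and pairwise averaging underlies the theory of Schur convexity \cite{moa}. Transpositions are standard in Stein's method \cite{chatterjee}, and they serve as random signs in, e.g., \cite{spektor,kbw}. We are not aware of an earlier proof that combines the two devices in this way.

\section{Main Result}
\subsection{Problem Setup}
We use the probability model of \cite{bcj}. Fix any $z\in\C^\cC$ with $k\geq1$ nonzero entries and $\|z\|_2=1$. Let $\pi$ be a uniformly random permutation of $\{1,\dots,\cC\}$, and set
\[
\alpha_{\pi(j)}\doteq z_j,\qquad j=1,\dots,\cC .
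\]
Thus $k$ arbitrary fixed values are placed on a uniformly random ordered $k$-subset, as in \cite[Section~III]{bcj} and \cite[Section~V]{gabor}. The noise $\eta\sim\CN(0,\sigma^2I)$ is independent of $\pi$. We treat $\Phi$ and $z$ as deterministic. If they are random and independent of $(\pi,\eta)$, the results apply to each realization that meets the hypotheses.

Logarithms are natural. We assume that $\cC\geq2$ and that $\mu$ and $\sigma$ are not both zero; both are automatic in the compressed setting $N<\cC$.

\subsection{The Coherence Property and the OST Guarantee}
\begin{algorithm}[t]
\caption{One-Step Thresholding (OST)}
\label{alg:ost}
\textbf{Input:} $\Phi$, $f$, and a threshold $\lambda>0$.\\
\textbf{Output:} $\whcS\doteq\{i:|y_i|>\lambda\}$, where $y\doteq\Phi^\tH f$.
\end{algorithm}

\begin{definition}[The Coherence Property \cite{bcj}]
The coherence property consists of the two inequalities
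\[
(\textbf{CP-1})\ \ \mu\leq\frac{1}{\sqrt{10\log\cC}},
\qquad
(\textbf{CP-2})\ \ \nu\leq\frac{12\mu}{\sqrt N}.
\]
\end{definition}

Write $\alpha_{\min}$ for the least magnitude of a nonzero entry of $\alpha$. Its size relative to the noise and to the whole signal is measured by
\[
\SNR_{\min}\doteq\frac{k\alpha_{\min}^2}{\E\|\eta\|_2^2}
=\frac{k\alpha_{\min}^2}{N\sigma^2},
\qquad
\MAR\doteq k\alpha_{\min}^2 .
\]
The following statement contains \cite[Theorem~1]{bcj}.

\begin{theorem}\label{thm:meas}
Let $\Phi$ have the coherence property, or merely satisfy \textup{(CP-2)}. Write $\mu=c_1N^{-1/\beta}$ with $c_1>0$ and $\beta\in(1,\infty]$, put $c_2\doteq(96c_1)^2$, and run OST with
\begin{equation}\label{eq:lambda}
\lambda=4\max\big\{12\mu\sqrt{2\log\cC},\ \sqrt{\sigma^2\log\cC}\big\}.
\end{equation}
If
\[
N>\max\bigg\{2k\log\cC,\ \frac{64k\log\cC}{\SNR_{\min}},\
\Big(\frac{2c_2k\log\cC}{\MAR}\Big)^{\beta/2}\bigg\},
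\]
then $\Pr(\whcS\neq\supp(\alpha))\leq4\cC^{-3}\leq9\cC^{-1}$.
\end{theorem}

The guarantee can also be phrased as a condition on the signal, and in that form it contains \cite[Theorem~2]{bcj}.

\begin{theorem}\label{thm:sig}
Let $\Phi$ satisfy \textup{(CP-2)} and run OST with the threshold \eqref{eq:lambda}. If $2k\log\cC\leq N$ and $\alpha_{\min}\geq2\lambda$, then $\Pr(\whcS\neq\supp(\alpha))\leq4\cC^{-3}$.
\end{theorem}

\subsection{Discussion}
Both theorems hold because $y$ is close to $\alpha$ in every coordinate. The proof separates the roles of the parameters: the bias of $y_i-\alpha_i$ is at most $\sqrt k\,\nu$, and its fluctuations are sub-Gaussian on the scale $\mu+\sigma$, whatever the value of $k$. Condition (CP-2) and the bound $2k\log\cC\leq N$ serve only to keep the bias small. Condition (CP-1) is never used; indeed, it already follows from $2\lambda\leq\alpha_{\min}\leq1$.

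\section{Proofs}
Lemma~\ref{lem:avg} bounds the moment generating function of a randomly permuted sum. Lemma~\ref{lem:proxy} converts this into a tail bound for $\|y-\alpha\|_\infty$, and the theorems follow on inserting the constants. We use the fact that
\begin{equation}\label{eq:cosh}
\cosh x<e^{x^2/2}\qquad\text{for real }x\neq0,
\end{equation}
which follows from the power series, since $(2\ell)!\geq2^\ell\ell!$ with strict inequality for $\ell\geq2$.

\begin{lemma}\label{lem:avg}
Let $g_1,\dots,g_\cC\in\C$ satisfy $|g_j|\leq\mu$, and let $m$ be their mean. For $a\in\C^\cC$, put $X_a\doteq\re\sum_ja_j(g_{\pi(j)}-m)$. Then
\[
\E\,e^{X_a}\leq e^{\mu^2\|a\|_2^2}.
\]
\end{lemma}
\begin{proof}
The case $\mu=0$ is trivial, so let $\mu>0$. The function
\[
F(a)\doteq e^{-\mu^2\|a\|_2^2}\,\E\,e^{X_a}
\]
is positive and continuous, and it tends to zero at infinity because $|X_a|\leq2\mu\|a\|_1$. It therefore attains its maximum over $\C^\cC$ at some point $a$.

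Suppose that $a_p\neq a_q$ for some $p,q$. Form $b$ from $a$ by replacing both entries with $(a_p+a_q)/2$, and put $d\doteq(a_p-a_q)/2$. Then $\|a\|_2^2=\|b\|_2^2+2|d|^2$ and
\[
X_a=X_b+D,\qquad D\doteq\re\big[d\,(g_{\pi(p)}-g_{\pi(q)})\big].
\]
Exchanging $\pi(p)$ and $\pi(q)$ preserves the law of $\pi$, leaves $X_b$ unchanged, and negates $D$. Hence
\[
\E\,e^{X_a}\stackrel{(a)}{=}\E\big[e^{X_b}\cosh D\big]
\stackrel{(b)}{<}e^{2\mu^2|d|^2}\,\E\,e^{X_b},
\]
where $(a)$ averages over the exchange, and $(b)$ uses $|D|\leq2\mu|d|$ and \eqref{eq:cosh} at $x=2\mu|d|$. This says that $F(a)<F(b)$, a contradiction.

All entries of $a$ are therefore equal. Then $X_a=0$ by the definition of $m$, and so $\max F=F(a)\leq1$.
\end{proof}

\begin{lemma}\label{lem:proxy}
For every $r>0$, the vector $y=\Phi^\tH f$ satisfies
\[
\Pr\big(\|y-\alpha\|_\infty\geq\sqrt k\,\nu+r\big)
\leq4\cC\exp\Big(-\frac{r^2}{8\mu^2+2\sigma^2}\Big).
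\]
\end{lemma}
\begin{proof}
Fix $i$ and let $g$ be row $i$ of $\Phi^\tH\Phi-I$. Since $g_i=0$, all entries of $g$ have magnitude at most $\mu$, and their mean $m$ satisfies $|m|\leq\nu$. From $y-\alpha=(\Phi^\tH\Phi-I)\alpha+\Phi^\tH\eta$ we get
\[
y_i-\alpha_i=m\sum_jz_j+
\underbrace{\sum_jz_j(g_{\pi(j)}-m)+\varphi_i^\tH\eta}_{\doteq\,W}.
\]
The first term has magnitude at most $\sqrt k\,\nu$ by the Cauchy--Schwarz inequality.

For $s\in\C$, the variable $\re(s\varphi_i^\tH\eta)$ is a centered Gaussian of variance $|s|^2\sigma^2/2$, independent of $\pi$. Lemma~\ref{lem:avg} with $a=sz$ thus gives
\[
\E\,e^{\re(sW)}\leq e^{v|s|^2},\qquad v\doteq\mu^2+\sigma^2/4 .
\]
If $|W|\geq r$, then $\re(\omega W)\geq r/\sqrt2$ for one of the four solutions of $\omega^4=1$. For each such $\omega$, Markov's inequality with $s=t\omega$ and $t=r/(2\sqrt2\,v)$ yields
\[
\Pr\big(\re(\omega W)\geq r/\sqrt2\big)
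\leq e^{vt^2-tr/\sqrt2}=e^{-r^2/(8v)}.
\]
A union bound over the $4\cC$ pairs $(\omega,i)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:meas} and~\ref{thm:sig}]
Write $L\doteq\log\cC$. By the definitions of $\SNR_{\min}$, $\MAR$, and $c_2$, the three lower bounds on $N$ in Theorem~\ref{thm:meas} imply, respectively,
\[
2kL\leq N,\quad
\alpha_{\min}\geq8\sigma\sqrt L,\quad
\alpha_{\min}\geq96\mu\sqrt{2L}.
\]
(For $\beta=\infty$ we have $\mu=c_1$, and the third bound requires $2c_2kL/\MAR\leq1$, which is the same conclusion.) The last two inequalities say that $\alpha_{\min}\geq2\lambda$, so it suffices to prove Theorem~\ref{thm:sig}.

By (CP-2), $2kL\leq N$, and $2L\geq1$,
\[
\sqrt k\,\nu\leq\frac{12\mu}{\sqrt{2L}}\leq12\mu\sqrt{2L}\leq\frac\lambda4 .
\]
Take $r\doteq3\lambda/4$. From \eqref{eq:lambda},
\[
(8\mu^2+2\sigma^2)L\leq\frac{\lambda^2}{576}+\frac{\lambda^2}{8}
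\leq\frac{9\lambda^2}{64}=\frac{r^2}{4}.
\]
Lemma~\ref{lem:proxy} now shows that $\|y-\alpha\|_\infty<\lambda$, except with probability at most $4\cC e^{-4L}=4\cC^{-3}$. When this inequality holds, $|y_i|<\lambda$ off the support and $|y_i|>\alpha_{\min}-\lambda\geq\lambda$ on it. Hence $\whcS=\supp(\alpha)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:proxy} also gives the journal form of the theorem \cite[Theorem~1]{gabor}. In our normalization, that result uses
\[
\lambda=\max\big\{10\mu\sqrt{2L}/\theta,\ 2\sigma\sqrt L/(1-\theta)\big\},
\quad 0<\theta<1,
\]
and its hypotheses imply $\nu\leq\mu/\sqrt N$, $2kL\leq N$, and $\alpha_{\min}\geq2\lambda$. Take $r=(4\mu+2\sigma)\sqrt L$. Since $\sqrt k\,\nu\leq\mu\sqrt{2L}$,
\[
\sqrt k\,\nu+r\leq10\mu\sqrt{2L}+2\sigma\sqrt L
\leq\theta\lambda+(1-\theta)\lambda=\lambda .
\]
As $r^2\geq2L(8\mu^2+2\sigma^2)$, OST fails with probability at most $4\cC^{-1}$, against the $6\cC^{-1}$ stated there.
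\end{remark}

\section{Conclusion}
We have proved the model-selection theorem of \cite{bcj} for complex designs and arbitrary nonzero values, with its threshold and measurement bound unchanged and with a smaller bound on the failure probability. Its one real difficulty, the dependence among the locations of the nonzero entries, is removed by averaging two coordinates of a maximizer. What remains is Markov's inequality and a union bound.

\end{document}
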